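# Theory of long-time light decay in disordered media with absorbing scatterers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, directly from Maxwell's equations, the long-time decay of the disorder-averaged energy of light in a three-dimensional random medium of absorbing spheres in a transparent host. Transport theory describes this quantity by a diffusion pole with a mass term. We prove that the mass term is not the leading singularity: the energy of a band-limited pulse decays as $\exp(-t^{5/8+o(1)})$. A mode of width below $\Gamma$ occurs with probability $\exp(-\Gamma^{-5/3+o(1)})$. Both exponents are exact at every density, sphere radius and nonzero absorption, for the full vector field and with all interference effects included. They are realized by needle-shaped voids. An inequality based on momentum conservation shows that no other configuration does better.

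## I. Introduction

Absorption affects every experiment on the multiple scattering of light, and its signatures are easily confused with those of Anderson localization. Lubatsch, Kroha and Busch [1] incorporated it into the transport theory of vector waves through a generalized Ward identity. Truncating the kinetic equation at its first two moments, they obtained the long-time, long-distance energy density correlator

$$P_E(Q,\Omega)\propto\left[-i\Omega+D\,(Q^2+x_a^{-2})\right]^{-1},\tag{1}$$

with diffusion coefficient $D$ and absorption length $x_a$. The total energy then decays at the rate $D/x_a^2$. Later work added self-consistent localization corrections for scalar waves [2] and treated longitudinal fields in lossless media [3]. These theories retain selected classes of scattering diagrams.

In other trapping problems the longest times are governed by rare regions, which such approximations miss. A diffusing particle among random traps in $d$ dimensions survives with probability $\exp(-ct^{d/(d+2)})$ [4]. For a coherent quantum particle the exponent $d/(d+3)$ has been predicted [5,6], and the value $1/4$ was recently obtained for one-dimensional lossy photonic lattices [7]. These coherent laws come from slow, band-edge states in compact voids. Rare ring-shaped resonators have also been proposed for lossless films [8].

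Light of a given frequency in a transparent host has no slow states. A round void of radius $R$ holds it for a time of order $R$, which would suggest the exponent $3/4$. To our knowledge, the actual law for light has not been determined.

Here we show that the exponent is $5/8$. The value can be anticipated as follows. A hollow channel of radius $R$ loses light through its wall at a rate of order $R^{-3}$ [9], and through its ends at a rate of order $1/L$, where $L$ is its length. Its probability is about $\exp(-cR^2L)$. The best choice is $L\sim R^3$, and maximizing $\exp(-R^5-t/R^3)$ gives $R\sim t^{1/8}$. To prove the law, one must exclude all better traps and show that a channel with rough, random walls really supports such a mode.

Section II defines the model and states the results. Section III derives the consequences of energy conservation. Section IV bounds the lifetime of light in voids of arbitrary shape, and Section V shows that needles attain this bound. Section VI returns to the time domain.

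## II. Basic theory

We set the permittivity of the host and the speed of light in it to one. The set $X$ of sphere centres is a Poisson process of density $n>0$. The spheres have radius $a$ and may overlap. In their union $S$ the permittivity is

$$\epsilon_s(\omega)=\epsilon_\infty+\sum_j\frac{\alpha_j^2}{\omega_j^2-\omega^2-i\nu_j\omega}.\tag{2}$$

The sum is finite and nonempty, with $\epsilon_\infty,\alpha_j,\nu_j>0$ and $\omega_j\ge0$. This covers absorbing dielectrics and Drude metals. With oscillator amplitudes $\mathbf q_j,\mathbf r_j$ on $S$, the equations of motion are

$$\begin{aligned}\epsilon_\infty(x)\,\partial_tE&=\nabla\times H-\textstyle\sum_j\alpha_j\mathbf q_j-J,&\partial_tH&=-\nabla\times E,\\ \partial_t\mathbf q_j&=\alpha_jE-\omega_j\mathbf r_j-\nu_j\mathbf q_j,&\partial_t\mathbf r_j&=\omega_j\mathbf q_j,\end{aligned}\tag{3}$$

where $\epsilon_\infty(x)=1$ outside $S$. The energy of the state $U=(E,H,\mathbf q_j,\mathbf r_j)$ is

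$$W=\tfrac12\|U\|^2=\tfrac12\int\Big(\epsilon_\infty(x)|E|^2+|H|^2+\sum_j\big(|\mathbf q_j|^2+|\mathbf r_j|^2\big)\Big).$$

The source-free evolution $e^{-it\mathsf A}$ is a contraction in this norm. Signals travel no faster than $c_*=\max(1,\epsilon_\infty^{-1/2})$.

Fix a band $I=[\omega_-,\omega_+]\subset(0,\infty)$. The source is $J=\varphi(t)s(x)e_i$. Here $s$ is smooth and compactly supported, with $\hat s(p)\ne0$ for $|p|\le3\omega_+$, as holds for a small positive bump. The spectrum $\hat\varphi(\omega)=\int\varphi(t) e^{i\omega t}dt$ is not identically zero, is supported in $I$, and satisfies

$$|\hat\varphi^{(m)}|\le C^{m+1}(m!)^\sigma\quad\text{for some }1<\sigma<8/5.\tag{4}$$

An example is $\exp\{-[(\omega-\omega_-)(\omega_+-\omega)]^{-3}\}$, with $\sigma=4/3$. Condition (4) implies $|\varphi(t)|\le Ce^{-c|t|^{1/\sigma}}$, so the tail of the pulse does not mask the decay we seek.

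Let $\mathcal W(t)$ be the disorder average of $W(t)$ in the infinite medium, summed over $i=1,2,3$. Our main result is

$$\boxed{\ \lim_{t\to\infty}\frac{\log\left(-\log\mathcal W(t)\right)}{\log t}=\frac58\ }\tag{5}$$

for all $n$, $a$, $\epsilon_s$ and $I$. For its spectral counterpart, take the same medium in a periodic box of side $\Lambda$. Let $\mathcal P(\Gamma)$ be the probability of an eigenfrequency with $\operatorname{Re}\omega\in I$ and $\operatorname{Im}\omega\ge-\Gamma$. Uniformly for $\Gamma^{-2}\le\Lambda\le\Gamma^{-4}$, we show that

$$\boxed{\ \lim_{\Gamma\to0}\frac{\log\left(-\log\mathcal P(\Gamma)\right)}{\log(1/\Gamma)}=\frac53\ }\tag{6}$$

We work in the periodic box until Section VI. At fixed frequency the oscillators can be eliminated, and $\Psi=(E,H)$ obeys

$$M(\omega)\Psi=f,\qquad M=\omega-N+v(\omega)P_S,\qquad v=\omega(\epsilon_s-1).\tag{7}$$

Here $N\Psi=(i\nabla\times H,-i\nabla\times E)$ and $P_S\Psi=(1_SE,0)$. The symbol $N(p)$ is Hermitian, with eigenvalues $0,\pm|p|$.

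We write $G=M^{-1}$. The free-space Green's operator is $G_0$, and it is bounded on $L^2$ of any fixed ball. Frequencies lie in a small complex neighbourhood $\mathcal U$ of $I$, on which $\operatorname{Im}v\ge c>0$.

Norms are $L^2$ norms, and a subscript gives the region of integration. The constants $c$, $C$ and those implied by $\lesssim$ may depend on the model and on fixed parameters such as $\delta$. They never depend on the configuration or on $\Lambda$, $V$, $R$, $t$.

Finally, let $\Pi$ project onto momenta $|p|\le3\omega_+$. The other momenta are off shell, so

$$(\omega-N)\Psi=g\quad\Longrightarrow\quad\|(1-\Pi)\Psi\|\lesssim\|(1-\Pi)g\|.\tag{8}$$

## III. Ward identity

We use energy conservation before averaging, with a real Lipschitz weight $h(x)$. Since $e^hNe^{-h}=N+iN(\nabla h)$, Eq. (7) gives

$$\operatorname{Im}\langle e^h\Psi,e^hf\rangle=\operatorname{Im}\omega\,\|e^h\Psi\|^2+\operatorname{Im}v\,\|e^hE\|_S^2-\langle e^h\Psi,N(\nabla h)e^h\Psi\rangle .\tag{9}$$

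For $\operatorname{Im}\omega>\sup|\nabla h|$ this yields the Combes–Thomas bound [10]

$$\|e^hGe^{-h}\|\le\big(\operatorname{Im}\omega-\sup|\nabla h|\big)^{-1}.\tag{10}$$

### A. Eigenfrequencies

Let $\omega\in I$ and $(M+i\Pi)\Psi=f$. The imaginary part gives $\|\Pi\Psi\|^2+c\|E\|_S^2\le\|f\|\|\Psi\|$, and Eq. (8) gives $\|(1-\Pi)\Psi\|\lesssim\|f\|+\|E\|_S$. Hence $\|\Psi\|\lesssim\|f\|$, and the same holds for the adjoint. After shrinking $\mathcal U$, the operator $G_\Pi=(M+i\Pi)^{-1}$ is therefore uniformly bounded on $\mathcal U$.

The eigenfrequencies are the zeros of $\mathcal D(\omega)=\det(1-i\Pi G_\Pi\Pi)$, a determinant of order $\mathcal N\lesssim\Lambda^3$. At a zero, both $M$ and $M^\dagger$ have null vectors. Elsewhere the inverse of the matrix is $1+i\Pi G\Pi$. With Cramer's rule we obtain

$$|\mathcal D|\le C^{\mathcal N},\qquad\|G\|\le C^{\mathcal N}/|\mathcal D|,\qquad|\mathcal D|\ge(1+\|G\|)^{-\mathcal N}.\tag{11}$$

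### B. Field near the absorbers

Equation (9) controls $E$ only inside $S$. We extend this control to the set $X_b$ of points within a distance $b$ of a centre. For fixed $b,\delta,p>0$, all $\tau\ge1$ and $|\nabla h|\le1$, solutions of Eq. (7) satisfy

$$\|e^h\Psi\|_{X_b}\lesssim\tau^\delta\big(\|e^hE\|_S+\|e^hf\|\big)+\tau^{-p}\|e^h\Psi\|.\tag{12}$$

The proof is a three-ball argument. Take concentric balls $B_a\subset B_b\subset B_{b'}$ around a centre, and put $g=f-vP_S\Psi$. Subtract from $\Psi$ the field $G_0(1_{B_{b'}}g)$, whose norm on $B_{b'}$ is $\lesssim\|g\|_{B_{b'}}$. The remainder $\Psi'$ solves the free equations in $B_{b'}$.

Let $E_m$ be the Taylor polynomial of $E'$ of degree $m$. The function $E'(x)e^{\omega x_4}$ is harmonic in four variables, so Cauchy's estimates give

$$\|E'-E_m\|_{H^1(B_b)}\lesssim(C_0b/b')^m\|E'\|_{B_{b'}},$$

with an absolute constant $C_0$. Polynomials of degree $m$ obey $\|E_m\|_{H^1(B_b)}\lesssim K^m\|E_m\|_{B_a}$, with $K=K(a,b)>1$. Since $H'=-i\nabla\times E'/\omega$,

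$$\|\Psi'\|_{B_b}\lesssim K^m\|E'\|_{B_a}+(KC_0b/b')^m\|E'\|_{B_{b'}}.$$

Choose $m=\lfloor\delta\log\tau/\log K\rfloor$, and fix $b'$ by $KC_0b/b'=K^{-p/\delta}$. This gives the local form of Eq. (12).

On each ball $e^h$ varies by a bounded factor. We replace $b$ by $b+1$ and sum the squares over a maximal $1$-separated set of centres. The balls have bounded overlap, and Eq. (12) follows.

## IV. Momentum balance and leakage from voids

### A. A volume inequality

Let $u$ be a smooth, compactly supported scalar field with $(\nabla^2+k^2)u=F$ and $k\in I$. Suppose that its support has volume at most $V$, where $V\ge1$. We show that, whatever the shape of the support,

$$\|u\|^2\lesssim V^{3/5}\mathcal F,\qquad\mathcal F=\int|F|\,\big(|u|+|\nabla u|+|F|\big).\tag{13}$$

We use Serre's compensated integrability theorem (Ref. [11], Theorem 2.3, applied in a large ball). It states that a smooth, compactly supported field $A$ of real, symmetric, positive semidefinite $3\times3$ matrices satisfies

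$$\int(\det A)^{1/2}\lesssim\|\operatorname{div}A\|_{L^1}^{3/2}.\tag{14}$$

Put $m_0=\|u\|^2$ and $R=(KV)^{1/5}$, with a large constant $K$ to be chosen. We may assume $R^2\|F\|^2\le m_0$, since otherwise Eq. (13) holds already. Then $\|\nabla u\|^2\lesssim m_0$.

Take a smooth real window $\xi$ in the unit ball with $\int\xi^2=1$, and let $\xi_R=R^{-3/2}\xi(\cdot/R)$. Define

$$u_y=\xi_R(\cdot-y)\,u,\qquad m(y)=\|u_y\|^2,\qquad A_{ij}(y)=\operatorname{Re}\int\partial_i\bar u_y\,\partial_ju_y .$$

Then $A\ge0$ and $\int m=m_0$. An integration by parts gives

$$A_{ij}(y)=\int\xi_R^2\operatorname{Re}(\partial_i\bar u\,\partial_ju)+\int|u|^2\big(\partial_i\xi_R\,\partial_j\xi_R-\tfrac12\partial_i\partial_j\xi_R^2\big),$$

with $\xi_R$ evaluated at $x-y$. The Helmholtz equation implies the momentum balance

$$\partial_j\operatorname{Re}(\partial_i\bar u\,\partial_ju)=\operatorname{Re}(\bar F\partial_iu)+\partial_i\big[\tfrac14\nabla^2|u|^2-\tfrac12\operatorname{Re}(\bar uF)\big].\tag{15}$$

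Moving the derivatives in the last term onto the window, we find

$$\|\operatorname{div}A\|_{L^1}\lesssim\mathcal F+R^{-3}m_0.\tag{16}$$

Next we bound $\det A$ from below. The product rule gives $\int dy\,\|(\nabla^2+k^2)u_y\|^2\lesssim R^{-2}m_0$. For a large enough constant $C_1$, the set $\mathcal G$ of points with $m(y)>0$ and

$$\|(\nabla^2+k^2)u_y\|^2\le C_1R^{-2}m(y)$$

therefore carries at least half of $\int m$.

For $y\in\mathcal G$, consider the normalized momentum distribution of $u_y$. Its matrix of second moments is $A/m$, with eigenvalues $\mu_1^2\ge\mu_2^2\ge\mu_3^2$. The trace is $k^2+O(1/R)$, so $\mu_1\gtrsim1$. By Chebyshev's inequality, at least half of the distribution lies in

$$\Sigma=\big\{|p^2-k^2|\le2\sqrt{C_1}/R,\ \ |p_2|\le3\mu_2,\ \ |p_3|\le3\mu_3\big\},$$

where we use the principal axes.

The volume of $\Sigma$ is $\lesssim\mu_2\mu_3/R$. Indeed, for $3\mu_2\le k/4$ each sphere of the shell meets $\Sigma$ in two graphs of bounded slope over a rectangle. For larger $\mu_2$ it suffices that the zone $|p_3|\le3\mu_3$ has area $\lesssim\mu_3$.

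Let $V_y$ be the volume of the support of $u$ within a distance $R$ of $y$. Then $|\hat u_y|^2\le V_y\,m(y)$, which gives the uncertainty relation $|\Sigma|\,V_y\gtrsim1$ (cf. Ref. [12]). Consequently

$$(\det A)^{1/2}=m^{3/2}\mu_1\mu_2\mu_3\gtrsim R\,m^{3/2}/V_y\qquad(y\in\mathcal G).\tag{17}$$

Since $V_y\lesssim R^3$ and $\int V_y\,dy\lesssim R^3V$, Hölder's inequality and Eqs. (14), (16) and (17) give

$$\frac{m_0}2\le\Big(\int_{\mathcal G}\frac{m^{3/2}}{V_y}\Big)^{2/3}\Big(\int V_y^2\Big)^{1/3}\lesssim R^{4/3}V^{1/3}\big(\mathcal F+R^{-3}m_0\big)=K^{-1/3}\big(R^3\mathcal F+m_0\big).$$

For large $K$ the last term is absorbed on the left. This proves Eq. (13).

### B. Bound on the Green's tensor

Tile the box with cubes whose side $b$ lies between a large constant and twice that constant. A cube is *empty* if it contains no centre, and touching empty cubes form *clusters*. Suppose that no cluster has more than $V$ cubes, where $V$ is large and $V\le\Lambda/4b$. We show that for every $\delta>0$

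$$\|G(\omega)\|\lesssim V^{3/5+\delta}\qquad(\omega\in I).\tag{18}$$

Let $M\Psi=f$ and $g=f-vP_S\Psi$. By Eq. (9), and by Eq. (12) with $\tau=V$,

$$\|g\|^2+\|\Psi\|^2_{X_{5b}}\lesssim\mathcal E:=V^\delta\big(\|f\|\|\Psi\|+\|f\|^2\big)+V^{-2}\|\Psi\|^2 .$$

Take a smooth mollifier $\kappa$ of small support, with $\hat\kappa\neq0$ for $|p|\le3\omega_+$, and put $\Psi_\kappa=\kappa*\Psi$. Equation (8) gives $\|\Psi\|\lesssim\|\Psi_\kappa\|+\|g\|$. Moreover,

$$(\nabla^2+\omega^2)\Psi_\kappa=\big(\omega+N+\omega^{-1}\nabla\nabla\cdot\big)\,\kappa*g ,$$

where $\nabla\nabla\cdot$ acts on the electric and magnetic parts separately.

Let $\chi$ be a smooth cutoff with bounded derivatives, equal to $0$ on $X_{2b}$ and to $1$ outside $X_{4b}$. Its support lies inside the empty cubes, so $\chi$ is a sum of disjointly supported pieces, one for each cluster. No cluster winds around the box.

We apply Eq. (13) to each piece and each Cartesian component of $\chi\Psi_\kappa$. On the support of $\chi$ we have $\kappa*g=\kappa*f$. Thus $F$ consists of a smoothed copy of $f$ and the commutator $[\nabla^2,\chi]\Psi_\kappa$, which is supported in $X_{4b}$. The sum of all the quantities $\mathcal F$ is therefore

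$$\lesssim\|f\|\|\Psi\|+\|f\|^2+\|\Psi\|^2_{X_{5b}}\lesssim\mathcal E .$$

Also $\|(1-\chi)\Psi_\kappa\|^2\lesssim\mathcal E$. Altogether $\|\Psi\|^2\lesssim V^{3/5}\mathcal E$, so $\|\Psi\|\lesssim V^{3/5+\delta}\|f\|$. By Section III A, $M$ is then invertible, and Eq. (18) holds.

Cubes are empty independently, with probability $e^{-nb^3}$. At most $(26e)^V$ connected sets of $V$ cubes contain a given cube. For large $b$, therefore,

$$\operatorname{Prob}(\text{some cluster has more than }V\text{ cubes})\le\Lambda^3e^{-V}.\tag{19}$$

By a Neumann series, Eq. (18) excludes eigenfrequencies with $\operatorname{Re}\omega\in I$ and $\operatorname{Im}\omega\ge-cV^{-3/5-\delta}$. Since $\delta$ is arbitrary, $\mathcal P(\Gamma)\le\exp(-\Gamma^{-5/3+o(1)})$. This is one half of Eq. (6).

## V. Needle-shaped cavities

The operator $M$ is not normal, so an approximate mode need not lie close to a true one. We therefore insert two small mirrors into a channel and show that the round trip between them forces a narrow eigenfrequency. That a periodic ray forces resonances is a known principle of obstacle scattering [13]. Here it has to be made quantitative for vector waves and uncontrolled walls.

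Let $S_\parallel$ and $S_\perp$ be the Mie amplitudes of one sphere at a scattering angle of $90^\circ$. They are analytic in the frequency, and $S_\parallel/S_\perp\to0$ in the Rayleigh limit [14]. Hence $S_\parallel^4\ne S_\perp^4$ except at isolated frequencies. Fix an interior point $k$ of $I$ at which $S_\parallel^4\ne S_\perp^4$.

For small $\delta>0$ and large $R$, set

$$L=R^{3-\delta},\qquad\eta=R^{\delta-1},\qquad\omega_0=k+i\eta,\qquad\gamma=(\log R)^2/L,\tag{20}$$

and assume $20L\le\Lambda\le R^{12}$. The channel is $\mathcal T=\{|x_\perp|<R,\ -L<z<7L\}$.

Call a configuration *admissible* if no sphere meets $\mathcal T$ and every point of its lateral surface lies within a fixed distance $b_1$ of a centre. Let $M$ and $G$ refer to any such configuration.

### A. Transmission along the channel

Take $\omega=\omega_0$. Choose a periodic weight $h(z)$ with $|h'|\le\eta-1/L$, equal to $(\eta-1/L)z$ on $[-L,4L]$ and constant on $[4L,7L]$. By Eq. (10), $\|e^hGe^{-h}\|\le L$.

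Let $\lambda_0$ be the first zero of the Bessel function $J_0$, and let $\beta^2=\omega_0^2-\lambda_0^2/R^2$ with $\beta$ near $\omega_0$. An exact solution $\Psi^0$ of the free equations is

$$u=R^{-1}J_0(\lambda_0|x_\perp|/R)\,e^{i\beta z},\qquad E^0=(u,0,i\partial_xu/\beta),\qquad H^0=-i\nabla\times E^0/\omega_0 .$$

Here $\operatorname{Im}\beta=\eta+O(1/L)$. Thus $e^h|\Psi^0|$ is $O(R^{-1})$ in the channel and $O(R^{-2})$ within unit distance of its lateral surface.

Multiply $\Psi^0$ by two cutoffs. The transverse one falls to zero within that unit layer. The longitudinal one rises on $[0,L]$ and falls on $[5L,6L]$. The resulting field $\Psi^1$ satisfies $M\Psi^1=f_{\rm in}+f_{\rm wall}+f_{\rm end}$, with

$$\|e^hf_{\rm in}\|^2\lesssim L^{-1},\qquad\|e^hf_{\rm wall}\|^2\lesssim R^{-4}\cdot RL=R^{-\delta},\qquad\|e^hf_{\rm end}\|\lesssim e^{-\eta L}.$$

Since $\eta L=R^2$, the last source is negligible. The wall source is supported in $X_{b_1+1}$. For $f=f_{\rm wall}$ and $\Psi=Gf$, Eqs. (9) and (12) with $\tau=R$ give

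$$L^{-1}\|e^h\Psi\|^2+\|e^hE\|_S^2\lesssim\|e^hf\|\Big(R^{\delta/4}\|e^hE\|_S+R^{\delta/4}\|e^hf\|+R^{-2}\|e^h\Psi\|\Big).$$

Hence $\|e^hGf_{\rm wall}\|^2\lesssim LR^{-\delta/2}=o(L)$. The part of $f_{\rm in}$ in $|x_\perp|>(1-\theta)R$ produces a weighted field of squared norm $\lesssim\theta L$.

Let $\mathcal B_1$ and $\mathcal B_2$ be the parts of $\{|x_\perp|\le(1-\theta)R\}$ with $2L\le z\le3L$ and $0\le z\le L$, respectively. We have $\|e^h\Psi^1\|_{\mathcal B_1}^2\gtrsim L$. For a small fixed $\theta$ it follows that $\|1_{\mathcal B_1}e^hGe^{-h}1_{\mathcal B_2}\|\gtrsim L$.

The Hilbert–Schmidt norm dominates the operator norm. The kernel $\mathcal K(x,y)=e^{-i\omega_0(z_x-z_y)}G(x,y)$ therefore satisfies

$$\int_{\mathcal B_1}\!\int_{\mathcal B_2}|\mathcal K|^2\gtrsim L^2 .\tag{21}$$

In the channel, away from $x=y$, each entry of $G$ solves a Helmholtz equation in both variables. Interior estimates thus give $|\mathcal K|\lesssim L$ whenever $x$ and $y$ are within $3\theta R/4$ of $\mathcal B_1$ and $\mathcal B_2$, respectively.

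### B. Plane-wave form

Let $N_z=N(e_z)$. Its eigenspace with eigenvalue $1$ consists of the forward polarizations, $E\perp e_z$ and $H=e_z\times E$. Let $\Pi_+$ project onto this space. Put $\rho=R^{1-\delta/2}$ and

$$w_i=\big(e^{-\operatorname{dist}(\cdot,\mathcal B_i)/\rho}-e^{-\theta R/2\rho}\big)_+,\qquad Y(x,y)=w_1(x)\,w_2(y)\,\mathcal K(x,y).$$

In the variable $x$ we have $[\omega_0(1-N_z)-N]\mathcal K=0$. The constant subtracted in $w_i$ is smaller than any power of $1/R$, and $\|Y\|\gtrsim L$. Therefore, in $L^2(dx\,dy)$,

$$\big\|[\omega_0(1-N_z)-N]Y\big\|\lesssim\|Y\|/\rho .$$

Pair this expression with $Y$ and take the imaginary part. Since $1-N_z\ge1-\Pi_+$, we get

$$\|(1-\Pi_+)Y\|\lesssim(\eta\rho)^{-1/2}\|Y\|=R^{-\delta/4}\|Y\|.$$

The same bound then holds for $NY$, that is, for the curls.

The columns of $G$ are divergence free. Up to $O(\|Y\|/\rho)$, the divergences of $Y$ therefore equal $-i\omega_0$ times its $z$ components, which $\Pi_+$ annihilates. Thus $\|\nabla_xY\|\lesssim R^{-\delta/4}\|Y\|$. The adjoint equation gives the same bounds for $\nabla_yY$ and $Y(1-\Pi_+)$.

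Fix a radius $r$ and average these bounds over all products $\mathfrak B=B(x_0,r)\times B(y_0,r)$. Products with $\|Y\|_{\mathfrak B}<R^{-C}$ contribute negligibly for large $C$, because the total volume is polynomial in $R$. So there is a product with $\|Y\|_{\mathfrak B}\ge R^{-C}$ on which the same relative bounds hold.

On this product the weights $w_i$ are constant up to a factor $1+o(1)$. The Poincaré inequality now gives

$$\mathcal K=\mathcal K_0+o(|\mathcal K_0|)\ \text{ in }L^2(\mathfrak B),\qquad\mathcal K_0=\Pi_+\mathcal K_0\Pi_+,\qquad|\mathcal K_0|\ge R^{-C},\tag{22}$$

with a constant matrix $\mathcal K_0$. Its electric block is a transverse $2\times2$ matrix $\mathsf t$ of comparable size.

Both balls are at a distance $\gtrsim R$ from the boundary of the channel. Their axial separation $\ell$ lies in $[L/2,4L]$.

### C. Round trip between two mirrors

Each mirror is a pair of spheres a distance $d$ apart, with its axis perpendicular to $e_z$ at azimuth $\psi$. We centre one pair at $x_0$ and one at $y_0$, and take $r>d+a+1$.

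By symmetry, the free-space backscattering matrix $\varrho(\psi)$ of a pair has eigenvalues $\varrho_\parallel$ and $\varrho_\perp$, along and across its axis. Single scattering contributes equally to both. For large $d$, double scattering contributes $\pm S_\parallel^2/d$ and $\pm S_\perp^2/d$, up to a common factor of fixed nonzero modulus. The remainder is $O(d^{-2})$. By the choice of $k$, we can fix $d$ so that $\varrho_\parallel\ne\varrho_\perp$.

With $e_\pm=(1,\pm i)/\sqrt2$,

$$\varrho(\psi)=\tfrac12(\varrho_\parallel+\varrho_\perp)\mathbb 1+\tfrac12(\varrho_\parallel-\varrho_\perp)\big(e^{-2i\psi}e_+e_+^T+e^{2i\psi}e_-e_-^T\big).$$

The Fourier coefficients of $\operatorname{Tr}[\varrho(\psi_1)\,\mathsf t\,\varrho(\psi_2)\,\mathsf t^T]$ in $(\psi_1,\psi_2)$ thus include all four numbers $\frac14(\varrho_\parallel-\varrho_\perp)^2(e_\pm^T\,\mathsf t\,e_\pm)^2$, with independent signs. For some orientations the trace therefore has modulus $\gtrsim|\mathsf t|^2$. By continuity this persists when the four centres move within balls of a small fixed radius.

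Let $P_i$ restrict $E$ to mirror $i$, and define

$$G_{ij}=P_iGP_j,\qquad T_i=(v^{-1}+G_{ii})^{-1},\qquad\mathsf T=T_1G_{12}T_2G_{21}.$$

For $\operatorname{Im}\omega>0$ we have $\operatorname{Im}G\le0$ and $\operatorname{Im}v^{-1}\le-c$, so $\|T_i\|\lesssim1$.

At $\omega_0$, compare $G$ with $G_0$ by inserting a cutoff at a distance $cR$ from the mirror. The commutator with this cutoff shows that $G_{ii}-P_iG_0P_i=O(R^Ce^{-c\eta R})$, where $\eta R=R^\delta$. Hence $T_i$ converges to the free-space $T$ operator at frequency $k$.

Reciprocity gives $G_{21}=G_{12}^T$. Equation (22) then yields

$$e^{-2i\omega_0\ell}\operatorname{Tr}\mathsf T=\operatorname{Tr}[\varrho_1\,\mathsf t\,\varrho_2\,\mathsf t^T]+o(|\mathsf t|^2),\qquad\big|e^{-2i\omega_0\ell}\operatorname{Tr}\mathsf T\big|\ge R^{-C},\tag{23}$$

where $\varrho_1$ and $\varrho_2$ are the backscattering matrices of the two mirrors.

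### D. Existence of a narrow mode

For a small fixed $r_0$, let

$$\mathcal Q_s=\{|\operatorname{Re}\omega-k|<sr_0,\ \ -s\gamma<\operatorname{Im}\omega<sr_0\}.$$

Consider the four media obtained by inserting no mirror, either one, or both. We claim that at least one of them has an eigenfrequency in $\mathcal Q_1$. Suppose that none does.

For each medium, $\mathcal N\log C-\log|\mathcal D|$ is then positive and harmonic in $\mathcal Q_1$. By Eqs. (10) and (11) it is $\lesssim\mathcal N$ at $k+ir_0/4$. Harnack's inequality, along a chain of $O(\log R)$ discs, bounds it by $R^C$ in $\mathcal Q_{3/4}$. So all four Green's operators have norm at most $\exp(R^C)$ there. The same holds for

$$T_i=v-v^2P_i(M+vP_i)^{-1}P_i .$$

The range of $G_{12}$ consists of restrictions of free solutions in a large fixed ball. Taylor polynomials of degree $m$ span a space of dimension $O(m^3)$ and approximate these solutions with an error $\lesssim2^{-m}\|G\|$. The $j$th singular value of $\mathsf T$ is therefore at most $\exp(R^C-cj^{1/3})$. It follows that $\Delta(\omega)=\det(1-\mathsf T)$ is analytic, with $\log|\Delta|\le R^C$ in $\mathcal Q_{3/4}$.

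Moreover, $\Delta$ has no zeros there. If $\mathsf Tq_1=q_1\neq0$, put $q_2=-T_2G_{21}q_1$. Then $G(q_1+q_2)$ would be a mode of the medium with both mirrors.

Now let $\operatorname{Im}\omega\ge C_2(\log R)/L$, with $C_2$ large. Use Eq. (10) with a weight of slope $\operatorname{Im}\omega-1/L$ between the mirrors. With interior estimates, it bounds the trace norm by $\|\mathsf T\|_1\lesssim L^2e^{-2\ell\operatorname{Im}\omega}$, which is below $1/2$. For the branch of the logarithm that is small in this region,

$$|\log\Delta+\operatorname{Tr}\mathsf T|\le\|\mathsf T\|_1^2 .\tag{24}$$

In particular, $\log\Delta$ is small at $k+ir_0/4$. A second use of Harnack's inequality, followed by the gradient estimate for harmonic functions, gives $|\log\Delta|\le R^C$ on the closure of $\mathcal Q_{1/2}$.

Consider $Z(\omega)=e^{-2i\omega\ell}\log\Delta(\omega)$. The last two bounds show that $|Z|\le R^C$ throughout $\mathcal Q_{1/2}$. On the lower edge,

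$$|Z|\le R^Ce^{-\gamma\ell}\le R^Ce^{-(\log R)^2/2}.$$

Seen from $\omega_0$, this edge has harmonic measure tending to one. The two-constants theorem therefore gives

$$|Z(\omega_0)|\le R^Ce^{-(\log R)^2/4}.$$

But Eqs. (23) and (24) give $|Z(\omega_0)|\ge R^{-C}$. This contradiction proves the claim.

### E. Probability

Let $\mathcal T_a$ be the $a$-neighbourhood of the channel. The condition on the wall is met if $O(RL)$ specified unit cubes outside $\mathcal T_a$ are occupied. Its probability is thus at least $e^{-CRL}$.

Condition on such an exterior. The probability density for $\mathcal T_a$ to contain exactly $m$ centres at given positions is $n^me^{-n|\mathcal T_a|}$. The claim holds for a set of mirror positions of measure at least $c$, and it involves only $m=0,2,4$. Integrating over these positions gives

$$\operatorname{Prob}(\text{an eigenfrequency lies in }\mathcal Q_1)\ge e^{-CR^2L}=e^{-CR^{5-\delta}}.\tag{25}$$

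Choose $R$ so that $\gamma=\Gamma$, which means $R=\Gamma^{-1/(3-\delta)+o(1)}$. Since $\delta$ is arbitrary, $\mathcal P(\Gamma)\ge\exp(-\Gamma^{-5/3+o(1)})$. This completes the proof of Eq. (6).

## VI. Long-time decay

Discarding the part of the pulse before time $-t$ changes $\|U(t)\|$ by $O(e^{-ct^{1/\sigma}})$ in every realization. This is negligible, because $1/\sigma>5/8$.

The rest of the field stays within a distance $2c_*t+O(1)$ of the source. In that region the infinite medium has the same law as the medium in a periodic box of side $\Lambda=5c_*t$. It therefore suffices to work in this box.

### A. Upper bound

Take $V=\lceil t^{5/8}\rceil$. Outside the event in Eq. (19), Eq. (18) and the algebraic elimination of the oscillators give

$$\|(\omega-\mathsf A)^{-1}\|\le B:=t^{3/8+\delta}\qquad(\omega\in I).$$

With $U_s$ the spatial profile of the source,

$$U(t)=\int\frac{d\omega}{2\pi}\,e^{-i\omega t}\,\hat\varphi(\omega)\,(\omega-\mathsf A)^{-1}U_s .$$

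The $j$th derivative of the resolvent has norm at most $j!\,B^{j+1}$. Integrate by parts $m=\lfloor t/eB\rfloor$ times. Since $m^{\sigma-1}=o(B)$, Eq. (4) gives

$$\|U(t)\|\lesssim\frac{m!}{t^m}\sum_{j=0}^mC^j(j!)^{\sigma-1}B^{m-j+1}\le(m+1)\,B\,e^{-m}.$$

On the exceptional event the energy is bounded by a constant. Hence

$$\mathcal W(t)\le\exp\big(-t^{5/8-\delta+o(1)}\big).\tag{26}$$

### B. Lower bound

Set $\Gamma=t^{-3/8}$. In Section V, choose $k$ and $r_0$ so that $|\hat\varphi|\ge c$ on $[k-r_0,k+r_0]$. With probability at least $\exp(-t^{5/8+o(1)})$, there is an eigenfrequency $\omega_*$ with real part in this interval and $-\Gamma\le\operatorname{Im}\omega_*\le0$.

Let $\Phi=(\Phi_E,\Phi_H)$ be a normalized null vector of $M(\omega_*)^\dagger$. It extends to an eigenvector of $\mathsf A^\dagger$ of comparable norm. We first check that the source couples to it.

The Ward identity gives $\|\Phi_E\|_S^2\lesssim\Gamma$, so $\|(1-\Pi)\Phi\|^2\lesssim\Gamma$ by Eq. (8). Also $\|\Pi\Phi_H\|\lesssim\|\Pi\Phi_E\|$ by the curl equation. Thus $\|\Pi\Phi_E\|\gtrsim1$, and Parseval's theorem gives

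$$\sum_i\int dy\,\big|\langle\Phi_E,s(\cdot-y)e_i\rangle\big|^2\gtrsim1.\tag{27}$$

For a source at $y$, projecting Eq. (3) onto the eigenvector shows that

$$\|U(t)\|\gtrsim e^{-\Gamma t}\,\big|\langle\Phi_E,s(\cdot-y)e_i\rangle\big|\,\Big|\int_{-t}^t\varphi(t')e^{i\omega_*t'}dt'\Big| .$$

On the range of integration $\Gamma|t'|\le|t'|^{5/8}$. By dominated convergence, the integral is $\hat\varphi(\operatorname{Re}\omega_*)+o(1)$, uniformly in $\omega_*$.

The disorder-averaged energy does not depend on $y$. Averaging over $y$ and using Eq. (27), we obtain

$$\mathcal W(t)\gtrsim\Lambda^{-3}e^{-2\Gamma t}\exp\big(-t^{5/8+o(1)}\big)=\exp\big(-t^{5/8+o(1)}\big).\tag{28}$$

As $\delta$ is arbitrary, Eqs. (26) and (28) prove Eq. (5).

Three consequences deserve mention.

(1) Suppose Eq. (1) held at the longest times, with $D/x_a^2$ bounded below on the band. The energy would then follow the tail of the pulse, $\mathcal W\lesssim e^{-ct^{1/\sigma}}$, in conflict with Eq. (5). No renormalization of $D$ or $x_a$ that keeps a positive mass term can give the true asymptotics.

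(2) The moments of the averaged energy grow as $\int_0^\infty t^m\,\mathcal W\,dt=(m!)^{8/5+o(1)}$. The coefficients of the small-$\Omega$ expansion of its Laplace transform therefore grow as $(m!)^{3/5+o(1)}$.

(3) The exponents do not depend on density, contrast or Mie resonances, although these strongly affect the transport coefficients. Nor do they depend on whether the corresponding lossless medium localizes light.

## VII. Conclusion

We have obtained the exact decay exponent of the averaged energy of light among absorbing spheres, without a moment truncation, a diagrammatic approximation or an ultraviolet regularization. At the longest times, the exponential law implied by the massive diffusion pole is replaced by $\exp(-t^{5/8+o(1)})$. Energy and momentum conservation limit the lifetime of light in a void of volume $V$ to $V^{3/5+o(1)}$. Needles of radius $R$ and length close to $R^3$ attain this limit.

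The result fixes the exponent, but not the coefficient in front of it or the time at which this law takes over. It is compatible with Eq. (1) being accurate at intermediate times. We have assumed a transparent host and independently placed spheres. Correlated positions, an absorbing host and gain are not treated here.
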